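\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cat}{\mathsf{cat}}
\newcommand{\secat}{\mathsf{secat}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\cld}{\mathsf{cd}}
\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Elementary proofs for parametrised TC]{Elementary proofs of Grant's theorems on parametrised topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grant bounded the parametrised topological complexity of a group epimorphism above and below by cohomological dimensions, and used the bounds to show that the planar Fadell--Neuwirth fibration has complexity $2n+m-2$. We give short, self-contained proofs of all three results. The bounds are read off from one group action, without the theorems of Eilenberg--Ganea, Stallings and Swan. The value $2n+m-2$ is read off from one explicit torus and one cover by convex sets, without braid groups, duality groups or the cohomology ring of a configuration space.
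\end{abstract}

\maketitle

\section{Introduction}

Farber's topological complexity \cite{Far} counts the continuous rules needed to join each pair of points of a space by a path. Cohen, Farber and Weinberger \cite{CFW1,CFW2} extended it to families of spaces. For a fibration $p:E\to B$, their invariant $\TC[p:E\to B]$ is the sectional category of the map $\Pi:E^I_B\to E\times_BE$ which records the two ends of a path lying in a fibre of $p$.

Grant \cite{Grant} studied the aspherical case. To an epimorphism $\rho:G\tto Q$ of discrete groups he assigned the number
\[
\TC[\rho:G\tto Q]:=\secat(\Delta:G\to G\times_QG).
\]
Here $\Delta$ is the diagonal, and $A\times_QB=\{(a,b)\in A\times B\mid\rho(a)=\rho(b)\}$ for subgroups $A,B\le G$. Write $N=\ker\rho$, and let $\cld$ denote cohomological dimension. The main results of \cite{Grant} are the following two bounds, which generalise results of \cite{GLO} and \cite{Grant12} for $Q=1$. We prove them in Sections 3 and 4.

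\begin{thm*}
If $A,B\le G$ satisfy $gAg^{-1}\cap B=\{1\}$ for every $g\in N$, then $\cld(A\times_QB)\le\TC[\rho:G\tto Q]$.
\end{thm*}

\begin{thm*}
If $H\lhd G$ and $[H,N]=1$, then $\Delta(H)\lhd G\times_QG$ and $\TC[\rho:G\tto Q]\le\cld\big((G\times_QG)/\Delta(H)\big)$.
\end{thm*}

Grant derives both from the equality $\cat(K(\pi,1))=\cld(\pi)$ of Eilenberg--Ganea, Stallings and Swan \cite{EG,Sta,Swa}. For the first he also uses the one-dimensional category and a lemma from \cite{GLO}. Shorter reductions for lower bounds of this type have since been given by Ogrinec and Pave\v{s}i\'c \cite[\S3]{OP} and by Jauhari and Knudsen \cite[\S2]{JK}. These still end by quoting that equality or a reformulation of it.

Our proofs do not need it. The group $G\times_QG$ acts on the set $N$, and the two hypotheses say that $A\times_QB$ acts freely and that $\Delta(H)$ acts trivially. We apply Schwarz's join construction \cite{Schwarz} to this action. That idea is not new: it is used for $Q=1$ in \cite{FGLO}, and for subgroup inclusions in \cite{BCE}. Our contribution here is to reach the two theorems directly, using only textbook material.

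The larger simplification concerns the principal application of the bounds, which we prove in Section 5. Let $F(\C,r)$ be the space of ordered $r$-tuples of distinct points of the plane.

\begin{thm*}
For $m\ge2$ and $n\ge1$, the projection onto the first $m$ points has $\TC[p:F(\C,m+n)\to F(\C,m)]=2n+m-2$.
\end{thm*}

This was first proved in \cite{CFW2} by a cup product calculation of several pages. Grant's proof combines the two bounds with linking numbers, the structure of pure braid groups and Bieri--Eckmann duality; it is extended to the sequential setting in \cite{Daundkar}. We instead write down maps
\[
T^{2n+m-2}\longrightarrow E\times_BE\longrightarrow(\C^*)^{2n+m-2}
\]
whose composite is a homotopy equivalence, the second map being constant on the diagonal. The lower bound follows at once. The same construction gives the lower bounds of \cite{CFW1,CFW2} in every dimension (Remark~\ref{rem:d}).

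Our torus is a ``planetary system'' of the kind familiar from the homology of configuration spaces (see \cite{Sinha}), and tori have often been used to bound topological complexity from below (see \cite{GLO,Knudsen}). We have not seen this pair of maps in the literature. No result of \cite{Grant} is assumed in what follows.

\section{Sectional category and joins}

We first fix definitions. The \emph{sectional category} $\secat(f)$ of a map $f:X\to Y$ is the least $k$ for which $Y$ is a union of $k+1$ open sets whose inclusions factor through $f$ up to homotopy, or $\infty$ if there is no such $k$. When $f$ is a covering, homotopy lifting turns such factorisations into genuine local sections. For a path-connected space $Y$, the \emph{category} $\cat(Y)$ is the sectional category of the inclusion of a point. The sectional category of a homomorphism is that of any map of Eilenberg--MacLane complexes inducing it. For a group $\pi$, we write $E\pi$ for a contractible free $\pi$-CW-complex.

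Fix $\rho:G\tto Q$ with kernel $N$, and put $\Gamma=G\times_QG$. This group acts on the set $N$ by
\[
(a,b)\cdot x=axb^{-1}.
\]
The action is transitive, since $(x,1)\cdot1=x$, and the stabiliser of $1$ is $\Delta(G)$. Let $J_k$ be the join of $k+1$ copies of the discrete set $N$. Its points are the formal convex combinations $t_0x_0+\dots+t_kx_k$, with $x_i$ in the $i$-th copy. It is a $k$-dimensional, $(k-1)$-connected simplicial complex on which $\Gamma$ acts diagonally.

The next lemma is a case of Schwarz's criterion \cite{Schwarz}. We include its proof.

\begin{lem}\label{lem:join}
We have $\TC[\rho:G\tto Q]\le k$ if and only if there is a $\Gamma$-map $E\Gamma\to J_k$.
\end{lem}

\begin{proof}
The covering $E\Gamma\times_\Gamma N=E\Gamma/\Delta(G)\to E\Gamma/\Gamma$ induces $\Delta$ on fundamental groups. A section over an open set is the same as a locally constant $\Gamma$-map from its preimage in $E\Gamma$ to $N$. So $\TC[\rho:G\tto Q]\le k$ exactly when $E\Gamma$ is covered by invariant open sets $U_0,\dots,U_k$ carrying locally constant $\Gamma$-maps $f_i:U_i\to N$.

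Given these, lift a partition of unity from $E\Gamma/\Gamma$ to obtain invariant functions $t_i$ with support in $U_i$. Then $\sum t_if_i$ is a $\Gamma$-map to $J_k$; it is continuous because it maps a neighbourhood of each point into one simplex. Conversely, given a $\Gamma$-map to $J_k$, let $U_i$ be the set where its coordinate $t_i$ is positive, and let $f_i$ be its coordinate $x_i$.
\end{proof}

\section{A lower bound}

Recall that $\cld(\pi)\le k$ means that $H^i(\pi;M)=0$ for all $i>k$ and all $\Z\pi$-modules $M$.

\begin{thm}[{\cite[Theorem 4.1]{Grant}}]
Let $A,B\le G$ satisfy $gAg^{-1}\cap B=\{1\}$ for every $g\in N$. Then
\[
\cld(A\times_QB)\le\TC[\rho:G\tto Q].
\]
\end{thm}

\begin{proof}
Put $\Lambda=A\times_QB$. If $(a,b)\in\Lambda$ fixes $x\in N$, then $b=x^{-1}ax$, so $a=b=1$. Thus $\Lambda$ acts freely on $N$, and hence on $J_k$ for every $k$.

Suppose that $\TC[\rho:G\tto Q]\le k$. There are $\Lambda$-maps
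\[
E\Gamma\longrightarrow J_k\longrightarrow E\Gamma,
\]
the first by Lemma~\ref{lem:join}, and the second because $J_k$ is a free $\Lambda$-complex and $E\Gamma$ is contractible. Like every equivariant self-map of a contractible free $\Lambda$-complex, the composite is $\Lambda$-homotopic to the identity. So the identity of $H^i(\Lambda;M)=H^i(E\Gamma/\Lambda;M)$ factors through $H^i(J_k/\Lambda;M)$, which is zero for $i>k$.
\end{proof}

\section{An upper bound}

For the upper bound we construct a map to $J_k$ by obstruction theory. As usual this leaves out dimension one, where it is customary to quote the Stallings--Swan theorem. The following elementary special case of that theorem is all we need.

\begin{lem}\label{lem:cyclic}
A group $C$ with $\cld(C)=1$ which has an infinite cyclic normal subgroup $Z=\langle a\rangle$ is itself infinite cyclic.
\end{lem}

\begin{proof}
As $H^2(C;-)=0$, the functor $H^1(C;-)$ preserves surjections, so $H^1(C;F)\ne0$ for some free $\Z C$-module $F$. Since $F^Z=0$, the inflation--restriction sequence embeds this group in $H^1(Z;F)^{C/Z}$. Now $H^1(Z;F)=F/(a-1)F$ is a sum of copies of $\Z[C/Z]$, and $C/Z$ permutes its standard basis freely, up to signs. A non-zero invariant element has finite support, so $C/Z$ is finite. Finally, $C$ is torsion-free because $\cld(C)<\infty$, and a torsion-free virtually cyclic group is cyclic.
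\end{proof}

\begin{thm}[{\cite[Theorem 5.1]{Grant}}]
Let $H\lhd G$ satisfy $[H,N]=1$. Then $\Delta(H)$ is normal in $\Gamma=G\times_QG$, and
\[
\TC[\rho:G\tto Q]\le\cld\big(\Gamma/\Delta(H)\big).
\]
\end{thm}

\begin{proof}
For $(a,b)\in\Gamma$ and $h\in H$, the element $b^{-1}a\in N$ commutes with $h$, so $aha^{-1}=bhb^{-1}\in H$. This proves normality. Since $\Delta(H)$ acts trivially on $N$, the group $W=\Gamma/\Delta(H)$ acts on each $J_k$.

We may assume that $k=\cld(W)$ is finite. We may also assume that $N\ne1$, since otherwise $J_0$ is a point and $\TC[\rho:G\tto Q]=0$. There is an equivariant map $E\Gamma\to EW$, so by Lemma~\ref{lem:join} it is enough to find a $W$-map $EW\to J_k$. Equivalently, we need a section of the bundle $EW\times_WJ_k\to EW/W$.

If $k\ge2$, the fibre is simply connected, and the obstructions to a section lie in the groups $H^{i+1}(W;\pi_i(J_k))$ with $i\ge k$. These all vanish.

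Suppose that $k\le1$. The subgroups $N\times1$ and $1\times N$ of $\Gamma$ are normal, commute with each other, and meet $\Delta(H)$ trivially. So $W$ has a normal subgroup $L\cong N$ which commutes with some element $r\ne1$. In particular $k=1$, and $r$ has infinite order. Lemma~\ref{lem:cyclic}, applied to $\langle r\rangle\lhd\langle L,r\rangle$, shows that $L\cong\Z$. Applied to $L\lhd W$, it then gives $W\cong\Z$. Our bundle therefore has a circle as base and the connected graph $J_1$ as fibre, and so has a section.
\end{proof}

\section{Fadell--Neuwirth fibrations}

This section is independent of Sections 3 and 4. Fix $m\ge2$ and $n\ge1$, and put $k=2n+m-2$. For $p:F(\C,m+n)\to F(\C,m)$, the fibred product is
\[
P=\{(o,x,y)\in\C^m\times\C^n\times\C^n\mid(o,x),(o,y)\in F(\C,m+n)\}.
\]
We think of the $o_i$ as obstacles, and of $x_j$ and $y_j$ as the start and goal of the $j$-th robot. Shrinking paths to constant paths identifies $\Pi$, up to homotopy equivalence, with the inclusion of the diagonal $D=\{x=y\}\subset P$. Hence $\TC[p]$ is the least $\ell$ such that $P$ is covered by $\ell+1$ open sets which deform into $D$ within $P$.

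We use the standard fact that the torus $T^k=(S^1)^k$ has category $k$, together with the following lemma. The convex sets in its proof are those underlying the Salvetti complex \cite{Salvetti}; compare also the motion planners of \cite{FW}.

\begin{lem}\label{lem:arr}
Let $M\subseteq\C^k$ be the complement of the zero sets of finitely many non-constant affine functions $f$ with real coefficients. Then $M$ is path-connected and $\cat(M)\le k$.
\end{lem}

\begin{proof}
The removed sets have real codimension two, so $M$ is path-connected. For $\xi,\eta\in\R^k$ we have $f(\xi+\sqrt{-1}\,\eta)=f(\xi)+\sqrt{-1}\,f^0(\eta)$, where $f^0$ is the linear part of $f$. The signs $+,0,-$ of the functions $f$ divide $\R^k$ into finitely many relatively open convex faces. For a face $\sigma$, put
\begin{align*}
S_\sigma&=\{\xi\mid f(\xi)\text{ has the sign of }f|_\sigma\text{ whenever }f|_\sigma\ne0\},\\
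Y_\sigma&=\{\eta\mid f^0(\eta)\ne0\text{ whenever }f|_\sigma=0\}.
\end{align*}
Then $S_\sigma+\sqrt{-1}\,Y_\sigma$ lies in $M$. It is a disjoint union of open convex sets, so it is contractible in $M$. It contains every point of $M$ with real part in $\sigma$.

Let $V_\sigma$ be the open set of points of $S_\sigma$ strictly nearer to $\sigma$ than to every other face of the same dimension. It contains $\sigma$, because $\sigma$ misses the closures of those faces. For each $r=0,\dots,k$, the union of the sets $V_\sigma+\sqrt{-1}\,Y_\sigma$ with $\dim\sigma=r$ is a disjoint union, and so is contractible in $M$. These $k+1$ open sets cover $M$.
\end{proof}

\begin{thm}[\cite{CFW2}, {\cite[Theorem 6.2]{Grant}}]
For $m\ge2$ and $n\ge1$,
\[
\TC[p:F(\C,m+n)\to F(\C,m)]=2n+m-2.
\]
\end{thm}

\begin{proof}
\emph{Lower bound.} Throughout, $1\le j\le n$ and $3\le i\le m$. Let $\Phi:P\to(\C^*)^k$ be the map with coordinates
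\begin{equation}\label{eq:ratios}
\frac{x_j-o_1}{y_j-o_1},\qquad\frac{y_j-o_2}{x_j-o_2},\qquad\frac{o_i-x_1}{o_i-y_1}.
\end{equation}
It is constant on $D$. Next let the starts orbit $o_1$, the goals orbit $o_2$, and the remaining obstacles orbit $x_1$. Precisely, for unit complex numbers $a_j,b_j,c_i$, put $o_1=-2mn$, $o_2=2mn$ and
\begin{equation}\label{eq:torus}
x_j=o_1+jm\,a_j,\qquad y_j=o_2+j\,b_j,\qquad o_i=x_1+(i-2)\,c_i.
\end{equation}
The points $o_1,x_j,o_i$ have negative real part, and the points $o_2,y_j$ have positive real part. Points orbiting the same centre do so at different positive radii. Moreover each $o_i$ is at distance less than $m$ from $x_1$, while $o_1,x_2,\dots,x_n$ are at distance at least $m$ from $x_1$. So all the points are distinct, and \eqref{eq:torus} defines a map $\tau:T^k\to P$.

On this torus the numerators in \eqref{eq:ratios} are positive multiples of $a_j$, $b_j$ and $c_i$ respectively. Each denominator is a difference of points on opposite sides of the imaginary axis. It therefore stays in one open half-plane, and is null-homotopic as a map to $\C^*$. Hence $\Phi\circ\tau$ is homotopic to the inclusion $T^k\hookrightarrow(\C^*)^k$, which is a homotopy equivalence.

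If an open set $U\subseteq P$ deforms into $D$, then $\Phi|_U$ is null-homotopic, and so $\tau^{-1}(U)$ is contractible in $T^k$. Therefore $\TC[p]\ge\cat(T^k)=k$.

\emph{Upper bound.} Let $M\subset P$ be the subspace where $o_1=0$ and $o_2=1$. The other $k$ coordinates exhibit $M$ as a complement of the kind in Lemma~\ref{lem:arr}. The group $\mathrm{Aff}$ of maps $z\mapsto\alpha z+\beta$, with $\alpha\ne0$, acts on all the points simultaneously, and the action gives a homeomorphism of pairs
\[
(M,M\cap D)\times\mathrm{Aff}\cong(P,D).
\]
By the lemma, $M$ is covered by $k+1$ open sets, each contracting in $M$ to a point of $M\cap D$. Their products with $\mathrm{Aff}$ cover $P$ and deform into $D$. Therefore $\TC[p]\le k$.
\end{proof}

Splitting off $\mathrm{Aff}$ is a standard device (compare \cite{CFW2}). It is the geometric counterpart of Grant's passage to the quotient by the centre of the pure braid group.

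\begin{rem}\label{rem:d}
Replace $\C$ by $\R^d$ with $d\ge2$. In \eqref{eq:torus}, let $a_j,b_j,c_i$ range over $S^{d-1}$, and take $o_2=-o_1=2mn\,e$ for a further variable $e\in S^{d-1}$. This gives a map $\tau:(S^{d-1})^{k+1}\to P$. Let $\omega(u,v)\in H^{d-1}(P;\Z)$ be the pull-back of the generator of $H^{d-1}(S^{d-1};\Z)$ along $(u-v)/|u-v|$. The $k$ classes
\[
\omega(x_j,o_1)-\omega(y_j,o_1),\quad\omega(y_j,o_2)-\omega(x_j,o_2),\quad\omega(o_i,x_1)-\omega(o_i,y_1)
\]
vanish on $D$. Along $\tau$, the direction defining each subtracted term stays in the open hemisphere about $e$ or about $-e$. So the classes pull back to $\lambda_1\pm\epsilon,\dots,\lambda_k\pm\epsilon$, where $\lambda_1,\dots,\lambda_k,\epsilon$ are the generators of the $k+1$ spheres.

Their product contains the monomial $\lambda_1\cdots\lambda_k$, and so is non-zero. If $d$ is odd then $(\lambda_1\pm\epsilon)^2=\pm2\lambda_1\epsilon$, so repeating the first factor gives $\pm2\epsilon\lambda_1\cdots\lambda_k\ne0$. A non-zero product of $\ell$ classes vanishing on $D$ forces $\TC[p]\ge\ell$ \cite{Schwarz}. Thus $\TC[p]\ge2n+m-2$ for all $d$, and $\TC[p]\ge2n+m-1$ for odd $d$. These are the sharp lower bounds of \cite{CFW1,CFW2}.
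\end{rem}

\begin{thebibliography}{99}

\bibitem{BCE} Z.~B\l aszczyk, J.~Carrasquel, A.~Espinosa Baro, \emph{On the sectional category of subgroup inclusions and Adamson cohomology theory}, arXiv:2012.11912.

\bibitem{CFW1} D.~C.~Cohen, M.~Farber, S.~Weinberger, \emph{Topology of parametrized motion planning algorithms}, SIAM J. Appl. Algebra Geom. \textbf{5} (2021), 229--249.

\bibitem{CFW2} D.~C.~Cohen, M.~Farber, S.~Weinberger, \emph{Parametrized topological complexity of collision-free motion planning in the plane}, arXiv:2010.09809.

\bibitem{Daundkar} N.~Daundkar, \emph{Sequential parametrized topological complexity of group epimorphisms}, arXiv:2404.03757.

\bibitem{EG} S.~Eilenberg, T.~Ganea, \emph{On the Lusternik--Schnirelmann category of abstract groups}, Ann. of Math. (2) \textbf{65} (1957), 517--518.

\bibitem{Far} M.~Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

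\bibitem{FGLO} M.~Farber, M.~Grant, G.~Lupton, J.~Oprea, \emph{Bredon cohomology and robot motion planning}, Algebr. Geom. Topol. \textbf{19} (2019), 2023--2059.

\bibitem{FW} M.~Farber, S.~Weinberger, \emph{Parametrized motion planning and topological complexity}, arXiv:2202.05801.

\bibitem{Grant12} M.~Grant, \emph{Topological complexity, fibrations and symmetry}, Topology Appl. \textbf{159} (2012), 88--97.

\bibitem{Grant} M.~Grant, \emph{Parametrised topological complexity of group epimorphisms}, arXiv:2106.02667.

\bibitem{GLO} M.~Grant, G.~Lupton, J.~Oprea, \emph{New lower bounds for the topological complexity of aspherical spaces}, Topology Appl. \textbf{189} (2015), 78--91.

\bibitem{JK} E.~Jauhari, B.~Knudsen, \emph{Motion planning invariants and families of subgroups}, arXiv:2609.30579.

\bibitem{Knudsen} B.~Knudsen, \emph{Farber's conjecture and beyond}, arXiv:2402.03022.

\bibitem{OP} U.~Ogrinec, P.~Pave\v{s}i\'c, \emph{Parametrized LS category and group actions}, arXiv:2609.01462.

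\bibitem{Salvetti} M.~Salvetti, \emph{Topology of the complement of real hyperplanes in $\C^N$}, Invent. Math. \textbf{88} (1987), 603--618.

\bibitem{Schwarz} A.~Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. \textbf{55} (1966), 49--140.

\bibitem{Sinha} D.~Sinha, \emph{The homology of the little disks operad}, arXiv:math/0610236.

\bibitem{Sta} J.~R.~Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. (2) \textbf{88} (1968), 312--334.

\bibitem{Swa} R.~Swan, \emph{Groups of cohomological dimension one}, J. Algebra \textbf{12} (1969), 585--610.

\end{thebibliography}
\end{document}
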